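\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\mathfrak h}
\newcommand{\OO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\uka}{\underline{\kappa}}
\newcommand{\wY}{\widetilde Y}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
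\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Bethe ansatz and perfect integrability for $\gl(m|n)$]
{Completeness of the Bethe ansatz and perfect integrability of Gaudin models for general linear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the joint spectrum, with multiplicities, of the Gaudin algebra of $\gl(m|n)$ on a tensor product of arbitrary finite-dimensional irreducible modules placed at arbitrary distinct points. The twist is either regular, or zero with a typical singular weight. The eigenvalues are the rational pseudo-differential operators attached to the points of a fiber of the closure of the variety of Bethe solutions.

If the factors are Kostant modules, for instance typical, singly atypical or polynomial ones, then the Gaudin algebra is the coordinate ring of this fiber and acts by its regular representation. For $m,n\ge2$, other atypical modules give joint eigenspaces of arbitrarily large dimension. This disproves the perfect integrability conjecture for these Gaudin models.
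\end{abstract}

\maketitle

\section{Introduction}

The Gaudin model \cite{G} attaches a commutative algebra of Hamiltonians to a tensor product of modules placed at distinct points of $\C$, and asks for its joint spectrum. For finite-dimensional irreducible modules over a simple Lie algebra the answer is known: the Gaudin algebra is the ring of functions on a scheme of monodromy-free opers, and it has a cyclic vector \cite{MTV,FFRy,Ry}. Lu \cite{L1} calls a model \emph{perfectly integrable} if the algebra is Frobenius and has a cyclic vector. All joint eigenspaces are then one-dimensional. He conjectured this property for finite-dimensional irreducible modules over simple or reductive Lie algebras and superalgebras, with zero or regular twist.

For $\gl(m|n)$, Huang, Mukhin, Vicedo and Young \cite{HMVY} proposed that opers be replaced by ratios of differential operators; see also \cite{FRU}. These ratios give the eigenvalues on Bethe vectors \cite{L3}. Completeness results are available for natural modules \cite{MVY} and for $\gl(1|1)$ \cite{L2}. Cao, Cheong and Lam \cite{CCL1} diagonalized the quadratic Hamiltonians on unitarizable modules and the cubic ones on polynomial modules. Perfect integrability was later proved for polynomial modules \cite{ChL} and for unitarizable modules \cite{CCL2}. These three papers reduce the problem to finite-dimensional modules over Lie algebras, and concern completely reducible tensor products.

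Our goal is to treat all finite-dimensional irreducible $\gl(m|n)$-modules. Let
$V=L(\la^1)\otimes\cdots\otimes L(\la^\ell)$ be a tensor product of such modules, placed at distinct points $z_1,\dots,z_\ell$. Let $\mu=\sum_k\la^k-\be$, where $\be=\sum_i\be_i\al_i$ is a sum of simple roots. We consider the Gaudin algebra with twist $\chi\in\h^*$ on a space $\cV$ of one of two kinds:
\begin{enumerate}
\item[(A)] $\chi$ is regular, and $\cV$ is the weight space $V_\mu$;
\item[(B)] $\chi=0$, $\mu$ is typical dominant, and $\cV$ is the singular weight space $V_\mu^{\rm sing}$.
\end{enumerate}

The Bethe equations in their usual form can miss eigenvalues, even for Lie algebras and general $z_k$ \cite{MV}. We therefore pass to a closure. Let $\A^\be$ be the space of tuples $y=(y_i)$ of monic polynomials with $\deg y_i=\be_i$, and let $\F^\be$ be the space of tuples $f=(f_i)$ of polynomials with $\deg f_i<\be_i$. Consider the pairs $(y,f)$ such that $\prod_iy_i$ has simple roots, none equal to a $z_k$, and
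\begin{equation}\label{BAE}
f_i(t)+\sum_k\frac{(\la^k,\al_i)}{t-z_k}-\sum_j\sum_{\substack{y_j(t')=0\\ t'\ne t}}\frac{(\al_j,\al_i)}{t-t'}=0
\qquad\text{whenever }y_i(t)=0 .
\end{equation}
The \emph{Bethe variety} $Y=Y^\be(\ula,z)\subset\A^\be\times\F^\be$ is the closure of this set. Let $[\chi]\in\F^\be$ be the tuple of constants $(\chi,\al_i)$, for the $i$ with $\be_i>0$. We call $y$ a \emph{solution} if $(y,[\chi])\in Y$. The \emph{multiplicity} of an isolated solution is the local degree of $Y\to\F^\be$. It is the number of nearby solutions of \eqref{BAE} for a general $f$ near $[\chi]$. Put
\begin{equation}\label{xi}
\xi_y=\chi+\sum_k\frac{\la^k}{u-z_k}-\sum_i\al_i\frac{y_i'}{y_i},\qquad
R[\xi]=\prod_{i=1}^{m}\big(\partial-(\xi,\ep_i)\big)\prod_{i=m+1}^{m+n}\big(\partial-(\xi,\ep_i)\big)^{-1},
\end{equation}
where $\partial=d/du$ and the index increases from left to right.

\begin{thm}[Theorem \ref{thm:complete}]\label{main1}
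In cases {\rm(A)} and {\rm(B)} there are finitely many solutions, and $y\mapsto R[\xi_y]$ is a bijection from the solutions to the joint eigenvalues of the Gaudin algebra on $\cV$. The dimension of each generalized eigenspace is the multiplicity of the solution.
\end{thm}

The \emph{Kostant weights} of \cite{BS} are recalled in Section \ref{sec:gl}. They include the typical and the singly atypical dominant weights, and the highest weights of polynomial modules.

\begin{thm}[Theorem \ref{thm:Kostant}]\label{main2}
Suppose that all $\la^k$ are Kostant weights. In cases {\rm(A)} and {\rm(B)}, the image of the Gaudin algebra in $\End\cV$ is the coordinate ring of the scheme-theoretic fiber of $Y\to\F^\be$ over $[\chi]$. This ring is a local complete intersection, and $\cV$ is its regular representation.
\end{thm}

In this case the joint eigenvectors, up to scalars, correspond bijectively to the solutions. Corollary \ref{cor:Q} describes the solutions by explicit no-monodromy conditions. This gives a correspondence of the kind proposed in \cite{HMVY}, valid for all distinct $z_k$. Some hypothesis on the weights is necessary.

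\begin{thm}[Theorem \ref{thm:large}]\label{main3}
Let $m,n\ge2$ and $q\ge3$. In each of the cases {\rm(A)} and {\rm(B)} there are data for which the Gaudin algebra has a joint eigenspace of dimension $q-1$ in $\cV$.
\end{thm}

If $\min(m,n)=1$, every dominant weight is a Kostant weight. So Lu's conjecture for the $\gl(m|n)$ Gaudin model with regular twist holds if and only if $\min(m,n)=1$, and his conjecture for zero twist fails when $m,n\ge2$. We do not treat zero twist with atypical $\mu$. Nor do we decide whether the spectrum is simple for general $(\chi,z)$, although Corollary \ref{cor:generic} proves this after further factors are added.

To prove Theorem \ref{main1}, we show that the solutions always count the spectrum of a tensor product of certain virtual modules $Z(\la^k)$. A positivity argument with translation functors then gives $Z(\la)=L(\la)$ for dominant $\la$. This is analogous to the irreducibility of the characteristic cycles of intersection cohomology complexes of Grassmannian Schubert varieties \cite{BFL}. For the other two theorems we determine singularities of $Y$ by means of $Q$-systems, the differential version of those in \cite{CLV}. The passage from singularities to eigenspaces is borrowed from the theory of modular forms. Its smooth case is due to Diamond \cite{Di}, and the use of self-duality and class groups is due to Manning \cite{Ma}.

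Section \ref{sec:pre} contains the preliminaries. Section \ref{sec:Verma} computes the spectrum on Verma modules. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec:fd}, \ref{sec:Q} and \ref{sec:large}, respectively.

\medskip
\noindent{\bf Notations.} The ground field is $\C$. We fix $m,n\ge1$ and put $N=m+n$. A statement holds for a \emph{general} point if it holds on a dense Zariski open set. We write $\ln'F=F'/F$, and $\OO$ is the ring of holomorphic germs at $u=0$.

\section{Preliminaries}\label{sec:pre}

In this section we collect what we need about $\gl(m|n)$, its Gaudin algebra and the Bethe variety.

\subsection{General linear Lie superalgebras}\label{sec:gl}

Let $s_i=1$ for $i\le m$ and $s_i=-1$ for $i>m$. Let $E_{ij}$ be the matrix units of $\gl(m|n)$, let $\h$ be the diagonal subalgebra, and let $\ep_i$ be the basis of $\h^*$ dual to the $E_{ii}$. We set $(\ep_i,\ep_j)=s_i\delta_{ij}$, $\al_i=\ep_i-\ep_{i+1}$ and $|\be|=\sum\be_i$. We write $\kappa\le\la$ if $\la-\kappa$ is a sum of simple roots. The twist $\chi$ is \emph{regular} if the numbers $\chi_i=(\chi,\ep_i)$ are distinct. Let $M(\la)$ be the Verma module and $L(\la)$ its irreducible quotient. In a tensor product of highest weight modules, the weight space of \emph{depth} $\be$ is the one whose weight is the highest weight minus $\be$.

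The \emph{exponents} of $\la=\sum\la_i\ep_i$ are
\[
x_a=a-1-\la_a\quad(1\le a\le m),\qquad x'_b=\la_{m+b}+m-b\quad(1\le b\le n).
\]
Let $X=\{x_a\}$ and $X'=\{x_b'\}$. The weight $\la$ is \emph{dominant} if all $x_{a+1}-x_a$ and $x'_b-x'_{b+1}$ are positive integers; this means that $\dim L(\la)<\infty$. It is \emph{typical} if $X\cap X'=\emptyset$. A dominant weight is a \emph{Kostant weight} if $X\cup X'$ contains every element of $x_1+\Z$ that lies between two elements of $X\cap X'$. For example, $0$ is a Kostant weight.

Two weights are \emph{linked} if they give the same rational function $\prod_a(\theta+x_a)/\prod_b(\theta+x'_b)$. Equivalently, they have the same central character \cite[Section 2.2]{CW}. If $\la$ is typical dominant, a weight linked to $\la$ is obtained by permuting the $x_a$ and the $x'_b$. Such a weight is $\le\la$, and it is dominant only if it equals $\la$. We call $\la$ \emph{$\be$-generic} if it is not linked to $\la-\ga$ for $0<\ga\le\be$. This is a dense open condition, under which $M(\la)$ and $L(\la)$ agree in depths $\le\be$.

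The irreducible summands of the tensor powers of $\C^{m|n}$ are the \emph{polynomial} modules. Their highest weights include all integral weights with $\la_1\ge\dots\ge\la_m\ge n$ and $\la_{m+1}\ge\dots\ge\la_N\ge0$ \cite[Chapter 3]{CW}. These weights are typical and Zariski dense in $\h^*$.

\begin{lem}\label{lem:Brundan}
For each dominant $\kappa$ there is a functor $\Phi$ such that $\Phi L(\kappa)\ne0$ and $\Phi L(\kappa')=0$ for all dominant $\kappa'\ne\kappa$. It is a composite of projections to linkage classes and of tensor products with $\C^{m|n}$ or its dual.
\end{lem}

\begin{proof}
For typical $\kappa$, project to the class of $\kappa$. Otherwise we may assume that $\kappa$ is integral, after twisting by a multiple of the supertrace. By \cite[Theorem 4.37]{Br} (see also \cite[Section 2]{BS}), the projective cover of $L(\kappa)$ is obtained from a typical finite-dimensional $L(\kappa^\circ)$ by a composite of this kind. Take the adjoint composite, followed by the projection to the class of $\kappa^\circ$.
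\end{proof}

\subsection{Pseudo-differential operators}

We use operators $R=\sum_{j\ge0}(-1)^jr_j(u)\partial^{m-n-j}$ with $r_0=1$. If each $r_j$ has a pole of order at most $j$ at $p$, the \emph{leading part} of $R$ at $p$ is obtained by keeping only the term in $(u-p)^{-j}$ of each $r_j$. If $r_j=O(u^{-j})$ at infinity, the leading part at $\infty$ is defined in the same way. Put $h_p(R)=\Res_p(r_1^2/2-r_2)$.

Let $\xi=\la/(u-p)+\eta$ with $\eta$ holomorphic at $p$. The leading part of $R[\xi]$ at $p$ is $R[\la/(u-p)]$. With $\theta=u\partial-m+1$ we have
\begin{equation}\label{lead}
R[\la/u]=u^{-m}\prod_a(\theta+x_a)\prod_b(\theta+x_b')^{-1}\,u^n .
\end{equation}
So the leading part records exactly the linkage class of $\la$. For $R[\xi]$, the function $r_1^2/2-r_2$ equals $(\xi,\xi)/2$ modulo derivatives. Hence
\begin{equation}\label{hp}
h_p(R[\xi])=(\la,\eta(p)).
\end{equation}

\begin{lem}\label{lem:inverse}
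Let $\xi=\chi+\sum_{r\ge0}\xi^{(r)}u^{-r-1}$.
\begin{enumerate}[\normalfont(i)]
\item For regular $\chi$, each $\xi^{(r)}$ is a polynomial in the coefficients of $R[\xi]$, the $\chi_i$ and the $(\chi_i-\chi_j)^{-1}$.
\item For $\chi=0$ and a fixed typical dominant $\xi^{(0)}$, each $\xi^{(r)}$ is a polynomial in the coefficients of $R[\xi]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Up to terms involving only $\chi,\xi^{(0)},\dots,\xi^{(r-1)}$, the coefficient of $u^{-r-1}$ in $R[\xi]$ is
$-\prod_i(\partial-\chi_i)^{s_i}\sum_is_i(\xi^{(r)},\ep_i)(\partial-\chi_i)^{-1}$. We recover $\xi^{(r)}$ by inverting a Vandermonde matrix.

(ii) The operator $R[\xi]$ is given by \eqref{lead}, with $x_a$ and $x_b'$ replaced by series in $u^{-1}$. Let $r\ge1$, and let $\delta_a,\delta_b'$ be the coefficients of $u^{-r}$ in these series. Up to terms involving earlier coefficients, the coefficient of $u^{-r}$ in $u^mR[\xi]u^{-n}$ is
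\[
\sum_a\delta_a\frac{\prod_{a'<a}(\theta-r+x_{a'})\prod_{a'>a}(\theta+x_{a'})}{\prod_b(\theta+x'_b)}
-\sum_b\delta'_b\frac{\prod_a(\theta-r+x_a)}{\prod_{b'\le b}(\theta-r+x'_{b'})\prod_{b'\ge b}(\theta+x'_{b'})} .
\]
It suffices to show that this linear function of $(\delta,\delta')$ is injective. Suppose it vanishes, and let $b$ be maximal with $\delta_b'\neq0$. By typicality and dominance, the $b$-th term has a pole at $\theta=r-x_b'$ of higher order than every other nonzero term. Hence $\delta'=0$. Now let $a$ be minimal with $\delta_a\ne0$. At $\theta=r-x_a$ its numerator is nonzero, and the numerators of the later terms vanish. Hence $\delta=0$.
\end{proof}

The expansion of $y_i'/y_i$ at infinity consists of the power sums of the roots of $y_i$. So in both cases $y$ is a polynomial function of the coefficients of $R[\xi_y]$.

\subsection{The Gaudin algebra}

For modules $V_1,\dots,V_\ell$ placed at $z_1,\dots,z_\ell$, let $D$ be the Berezinian of the matrix with entries
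\[
\delta_{ij}(\partial-\chi_i)-s_i\sum_k\frac{E_{ij}^{(k)}}{u-z_k}.
\]
It is the ordered product of the principal quasiminors, the $i$-th one raised to the power $s_i$. The \emph{Gaudin algebra} is generated by the coefficients of $D$, expanded in $\partial^{-1}$ and $u^{-1}$. It is commutative, it commutes with $\h$, and for $\chi=0$ it commutes with $\gl(m|n)$ \cite{MR,HM,L3}. The coefficients depend polynomially on $\chi$ and $z$. For $z_k=z_l$ they are those of the module $V_k\otimes V_l$ placed at one point. An \emph{eigenvalue} is a scalar operator $R$ with $Dv=Rv$ for some $v\ne0$. Its \emph{multiplicity} in a weight space is the dimension of the generalized eigenspace.

The following properties are read off from the quasiminors.
\begin{enumerate}
\item[(G1)] A product of highest vectors of weights $\la^k$ has the eigenvalue $R[\chi+\sum_k\la^k/(u-z_k)]$.
\item[(G2)] The element $h_{z_k}(D)$ is the quadratic Hamiltonian
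\[
H_{z_k}=\sum_i\chi_iE^{(k)}_{ii}+\sum_{l\ne k}\sum_{i,j}\frac{s_jE_{ij}^{(k)}E_{ji}^{(l)}}{z_k-z_l}.
\]
\item[(G3)] The leading part of $D$ at $z_k$ is the untwisted one-point operator of $V_k$. For $\chi=0$, the leading part at $\infty$ is the one-point operator for the diagonal action. The one-point operator has central coefficients, so it acts on a module of highest weight $\la$ placed at $p$ by $R[\la/(u-p)]$.
\end{enumerate}

We also use a standard fact about commuting matrices that depend algebraically on a point of a smooth irreducible variety $T$.
\begin{enumerate}
\item[(S)] The \emph{spectral variety}, formed by the pairs (parameter, eigenvalue), is finite over $T$, and each of its components maps onto $T$. The multiplicity of an eigenvalue is the sum of the multiplicities of the nearby eigenvalues at a nearby parameter.
\end{enumerate}

\subsection{The Bethe variety}

Equations \eqref{BAE} determine $f$ from $y$ by interpolation. So $Y$ is irreducible of dimension $|\be|$. A solution is \emph{ordinary} if $\prod y_i$ has simple roots different from the $z_k$. It is \emph{nondegenerate} if moreover the Jacobian of \eqref{BAE} with respect to the roots is invertible. For an $\h^*$-valued function $\eta$, holomorphic at the roots of $y$, let $[\eta]_y\in\F^\be$ be the tuple of remainders of $(\eta,\al_i)$ modulo $y_i$. We say that $y$ \emph{avoids} a point if no $y_i$ vanishes there. We write $(u-p)^\ga$ for the tuple of polynomials $(u-p)^{\ga_i}$.

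\begin{lem}\label{lem:local}
\begin{enumerate}[\normalfont(i)]
\item Let $y^\circ=\prod_p(u-p)^{\ga^p}$. Put $\la^p=\la^k$ if $p=z_k$, and $\la^p=0$ otherwise. Over a neighborhood of $y^\circ$, a biholomorphism of the ambient spaces, depending holomorphically on $\ula$, identifies $Y$ with $\prod_pY^{\ga^p}(\la^p,p)$.
\item Add points $w_1,\dots,w_K$ with weights $\nu=(\nu^j)$. A tuple $y$ avoiding the $w_j$ is a solution for the enlarged data if and only if
$\big(y,[\chi+\sum_j\nu^j/(u-w_j)]_y\big)\in Y$.
If $K\ge|\be|$, the set $\wY$ of such pairs $(y,\nu)$ is an affine bundle over a dense open subset of $Y$. It is irreducible of dimension $KN$, and its fiber over a general $\nu$ consists of nondegenerate solutions.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Near $y^\circ$, factor $y=\prod_py^p$ with the roots of $y^p$ close to $p$. Let $f^p$ be the sum of the remainder of $f$ modulo $y^p$ and
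\[
\Big[\sum_{z_k\ne p}\frac{\la^k}{u-z_k}-\sum_{p'\ne p}\sum_j\al_j\ln'y_j^{p'}\Big]_{y^p}.
\]
By the Chinese remainder theorem, $(y,f)\mapsto(y^p,f^p)_p$ is biholomorphic. It matches the equations \eqref{BAE}, and hence the closures.

(ii) The first assertion follows from (i). For $K\ge|\be|$ the linear map $\nu\mapsto[\sum\nu^j/(u-w_j)]_y$ is onto, which gives the bundle structure. The non-ordinary locus of $\wY$ has dimension less than $KN$. The last assertion now follows from generic smoothness.
\end{proof}

\section{The Gaudin algebra on Verma modules}\label{sec:Verma}

In this section we compute the spectrum on tensor products of Verma modules with arbitrary highest weights. The twist is regular, except in Lemma \ref{lem:sym}.

\subsection{Natural modules}

The next lemma is close to results of \cite{MVY,L3}. We include a short proof, which adapts the construction of Bethe vectors in \cite{FFRe}.

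\begin{lem}\label{lem:natural}
For general $(\chi,z)$, every eigenvalue on $(\C^{m|n})^{\otimes\ell}$ is $R[\xi_y]$ for an ordinary solution $y$.
\end{lem}

\begin{proof}
Let $\omega_i$ be the highest vector of $L(-\al_i)$. Dualizing a quotient of $M(0)$ gives an extension $0\to\C\to J_i\to L(-\al_i)\to0$ in which $E_{i,i+1}$ maps the lift of $\omega_i$ to $1$. It has a unique splitting over $\h$.

Let $y$ be an ordinary solution. Place an extra factor $L(-\al_i)$ at each root of each $y_i$. By (G1), the product of the highest vectors has the eigenvalue $R=R[\xi_y]$. We remove the extra factors one at a time. Suppose that $v\in V'\otimes L(-\al_i)$ satisfies $Dv=Rv$, with the last factor at $t$. Let $\tilde v\in V'\otimes J_i$ be its lift. By \eqref{hp} and \eqref{BAE} we have $H_tv=0$, so $H_t\tilde v\in V'\otimes\C=V'$. The coefficients of $(D-R)\tilde v$ lie in $V'\otimes\C$, which is killed by $H_t$. Therefore
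\[
(D-R)H_t\tilde v=H_t(D-R)\tilde v=0 .
\]
We end with a vector $v_y\in(\C^{m|n})^{\otimes\ell}$ such that $Dv_y=Rv_y$.

Let $\ell=1$, let $v_1,\dots,v_N$ be the standard basis, and let $\be=\al_1+\dots+\al_{j-1}$. Write $y_i=u-t_i$ and $t_0=z_1$. Equations \eqref{BAE} form an invertible linear system in the quantities $s_i/(t_i-t_{i-1})$, with solution $\chi_j-\chi_i$. For general $\chi$ this is a nondegenerate solution. Remove the roots in the order $t_{j-1},\dots,t_1$. For $j>i$, the element $E_{ji}$ kills $\omega_k$ if $k<i-1$, and kills $v_1$ if $i>1$. So after removing $t_i$ with $i>1$ we have a nonzero multiple of $v_1\otimes\omega_1\otimes\dots\otimes E_{ji}\omega_{i-1}$. Finally $v_y$ is a nonzero multiple of $E_{j1}v_1=v_j$.

For arbitrary $\ell$, move the points $z_k$ far apart. By the implicit function theorem, any choice of one-point solutions deforms to an ordinary solution. Each removal step depends continuously on the inverse differences of the points. So the resulting vectors tend to nonzero multiples of the $v_{j_1}\otimes\dots\otimes v_{j_\ell}$, and form a basis. The assertion is a constructible condition on $(\chi,z)$ and holds on a nonempty Euclidean open set. Hence it holds for general $(\chi,z)$.
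\end{proof}

Equip a tensor product of highest weight modules with the product of the Shapovalov forms. The adjoint of $E_{ij}^{(k)}$ is then $E^{(k)}_{ji}$.

\begin{lem}\label{lem:sym}
For every $\chi$, the Gaudin algebra acts by symmetric operators.
\end{lem}

\begin{proof}
The $H_{z_k}$ are symmetric. On natural modules, with $\chi$ regular and the points far apart, they have simple joint spectrum and so generate the Gaudin algebra. Symmetry on natural modules follows for all $\chi$ and $z$, including coinciding points. It therefore holds on polynomial modules. In Poincar\'e--Birkhoff--Witt bases it is a polynomial identity in the highest weights, so it holds in general.
\end{proof}

\subsection{General highest weights}

Write $M(\ula)=M(\la^1)\otimes\dots\otimes M(\la^\ell)$.

\begin{prop}\label{prop:generic}
\begin{enumerate}[\normalfont(i)]
\item Every eigenvalue on $M(\ula)$ in depth $\be$ is $R[\xi_y]$ for a unique $y\in\A^\be$. If all $\la^k$ are $\be$-generic, then $y$ is a solution avoiding the $z_k$.
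\item Let $\ell\ge|\be|$. Every solution avoiding the $z_k$ gives an eigenvalue on $M(\ula)$. A nondegenerate solution gives an eigenvalue of multiplicity one.
\end{enumerate}
\end{prop}

\begin{proof}
(i) First let the $\la^k$ be polynomial, typical and $\be$-generic. We may replace $M(\la^k)$ by $L(\la^k)$, which is a summand of a product of natural modules all placed at $z_k$. By (S), each eigenvalue is a limit of eigenvalues as in Lemma \ref{lem:natural}. By Lemma \ref{lem:inverse}, the corresponding ordinary solutions converge. So the eigenvalue is $R[\xi]$, where $\xi$ is rational with simple poles, $\xi(\infty)=\chi$, and the residues add up to $\sum\la^k-\be$.

At a point other than the $z_k$ the residue is $\le0$, and the local condition of Lemma \ref{lem:local}(i) holds because it is closed. At $z_k$ the residue is linked to $\la^k$ by (G3), so it is $\le\la^k$. Thus $\xi=\xi_y$ with $y\in\A^\be$. By $\be$-genericity $y$ avoids the $z_k$, and so $y$ is a solution.

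Now let $\ula$ vary. By Lemma \ref{lem:inverse}, the eigenvalues of the form $R[\xi_y]$ form a closed subset of the spectral variety, on which $y$ is a regular function. This subset contains the fibers over a Zariski dense set of weights, so it is everything by (S). Over the $\be$-generic locus, $y$ avoids the $z_k$ by (G3). Being a solution is then a closed condition by Lemma \ref{lem:local}(ii), and the same density argument applies.

(ii) Let both $\ula$ and $z$ vary in a parameter space $T$. By (i), the spectral variety $S$ is a closed subset of $\A^\be\times T$. As in Lemma \ref{lem:local}(ii), with all points regarded as added points, the set $\Sigma$ of solutions avoiding the $z_k$ is irreducible of dimension $\dim T$. It contains a dense open subset of $S$. So $S$ is the closure of $\Sigma$, which proves the first claim.

We next find one eigenvalue of multiplicity one. Take $\ula=0$, with the points far apart. Choose $y\in\A^\be$ such that $\prod y_i$ has simple roots, all among the $z_k$. Suppose that $R[\xi_y]$ occurs on a subquotient $\bigotimes L(\kappa^k)$ of $M(0)^{\otimes\ell}$. By (i) we have $\Res_{z_k}\xi_y\le\kappa^k\le0$. If $y_i(z_k)=0$, then $h_{z_k}(R[\xi_y])$ is close to $-(\al_i,\chi)\ne0$, so $L(\kappa^k)$ is not trivial. Hence $\kappa^k=\Res_{z_k}\xi_y$ for all $k$. This subquotient occurs once, and it contributes only its highest vector.

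Since $S$ is irreducible, (S) shows that its general point has multiplicity one. A nondegenerate solution has exactly one nearby solution at nearby parameters. So its multiplicity is one as well.
\end{proof}

\subsection{Arbitrary highest weights}

Consider weight modules with finite-dimensional weight spaces whose weights lie below a finite set. Let $\cK$ be the group of formal characters with such support. Each element of $\cK$ is a unique, possibly infinite, combination of the classes $[M(\la)]$, and also of the classes $[L(\la)]$.

By Proposition \ref{prop:generic}(i), every eigenvalue on a tensor product of such modules is $R[\xi]$ for a unique rational $\xi$ with simple poles and $\xi(\infty)=\chi$. Its weight is the sum of the residues of $\xi$. Denote its multiplicity by $\mult(V_1\otimes\dots\otimes V_\ell,\xi)$. This number is additive in each $V_k$, and a constituent $L(\kappa)$ of $V_k$ contributes only if $\kappa\ge\Res_{z_k}\xi$. So it is defined for all $V_k\in\cK$.

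Let $I(\ula,\xi)$ be the multiplicity of $y$ if $\xi=\xi_y$ for a solution $y$ with weights $\ula$. Put $I(\ula,\xi)=0$ if there is no such solution.

\begin{prop}\label{prop:Verma}
For each $\be$ there are finitely many solutions. There are integers $c(\la,\kappa)\ge0$, defined for $\kappa\le\la$ and satisfying $c(\la,\la)=1$, such that for all data
\begin{equation}\label{Verma}
\mult(M(\ula),\xi)=\sum_{\uka}\Big(\prod_kc(\la^k,\kappa^k)\Big)I(\uka,\xi).
\end{equation}
\end{prop}

\begin{proof}
Fix a regular $\delta\in\h^*$ once and for all. For small $\varepsilon\ne0$, the weights $\la^k+\varepsilon\delta$ are $\be$-generic. Let $Y_\varepsilon$ be their Bethe variety. Let $\Gamma^\be(\ula)$ be the cycle of the flat limit of $Y_\varepsilon$ as $\varepsilon\to0$. It is effective of pure dimension $|\be|$.

\emph{Step 1.} We claim that $\Gamma^\be(\ula)$ meets the section $f=[\chi]$ in finitely many points, and that the intersection number at $y$ is $\mult(M(\ula),\xi_y)$.

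Choose $K\ge|\be|$ new points $w_j$ avoided by $y$, and place $M(\nu^j)$ at $w_j$. For $\nu=0$ this does not change the multiplicity of $R[\xi_y]$. Indeed, a nontrivial constituent of $M(0)$ forces a pole at $w_j$. The triples $(y',\nu,\varepsilon)$ defined as in Lemma \ref{lem:local}(ii) by the total space of the flat family form an irreducible variety. The ordinary solutions are dense in it. By Proposition \ref{prop:generic}(ii), all its points give eigenvalues. This proves finiteness.

Now take small $\varepsilon\ne0$ and small general $\nu$. By (S) and Proposition \ref{prop:generic}, the multiplicity of $R[\xi_y]$ is the number of points near $y$ where $Y_\varepsilon$ meets the section $y'\mapsto[\chi+\sum\nu^j/(u-w_j)]_{y'}$. These intersections are transversal. The claim follows from conservation of intersection numbers \cite[Chapter 10]{Fu}.

\emph{Step 2.} Let $c(\la,\la-\ga)$ be the coefficient of $\{u^\ga\}\times\F^\ga$ in the one-point cycle $\Gamma^\ga(\la)$, taken at the point $0$. For $\kappa^k=\la^k-\ga^k$ and $\be'=\be-\sum\ga^k\ge0$, put
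\[
Y_{\uka}=\Big\{\Big(y\prod_k(u-z_k)^{\ga^k},f\Big)\in\A^\be\times\F^\be\ \Big|\ (y,f\bmod y)\in Y^{\be'}(\uka,z)\Big\}.
\]
This is an affine bundle over $Y^{\be'}(\uka,z)$, irreducible of dimension $|\be|$. We claim that
\begin{equation}\label{cycle}
\Gamma^\be(\ula)=\sum_{\uka}\Big(\prod_kc(\la^k,\kappa^k)\Big)[Y_{\uka}].
\end{equation}

Flat limits commute with products. So by Lemma \ref{lem:local}(i), $\Gamma^\be(\ula)$ is locally the product of one-point cycles $\Gamma^{\ga^k}(\la^k)$ at the $z_k$ and of varieties $Y^{\ga^p}(0,p)$ at the other points. Near a general point of a component, the orders of vanishing $\ga^k$ at $z_k$ are constant. The factor at $z_k$ is then supported in $\{(u-z_k)^{\ga^k}\}\times\F^{\ga^k}$, and by dimension its support is open there. Hence the component is $Y_{\uka}$. At a general point of any $Y_{\uka}$, the same product description gives the coefficient in \eqref{cycle}.

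A general section $f=\mathrm{const}\in\F^{\be'}\subset\F^\be$ meets $Y_{\uka}$ transversally, in the points coming from the fiber of $Y^{\be'}(\uka,z)$. So the intersection numbers of $Y_{\uka}$ with $f=[\chi]$ are the $I(\uka,\xi)$. Together with Step 1, this proves \eqref{Verma}.
\end{proof}

\section{The Gaudin algebra on finite-dimensional irreducible modules}\label{sec:fd}

In this section we prove Theorem \ref{main1} and realize the generalized eigenspaces as fibers of modules over the Bethe variety.

\subsection{Positivity}

Let $\chi$ be regular. Define $Z(\kappa)\in\cK$ by the unitriangular system $[M(\la)]=\sum_\kappa c(\la,\kappa)Z(\kappa)$. Inverting \eqref{Verma} gives
\begin{equation}\label{Z}
\mult\big(Z(\la^1)\otimes\dots\otimes Z(\la^\ell),\xi\big)=I(\ula,\xi)\ge0 .
\end{equation}
Call an element of $\cK$ \emph{positive} if it is a combination of the $Z(\kappa)$ with nonnegative coefficients.

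\begin{lem}\label{lem:pos}
\begin{enumerate}[\normalfont(i)]
\item The class of a module is positive. Each $Z(\kappa)$ is a combination of classes $[M(\kappa')]$ with $\kappa'$ linked to $\kappa$.
\item A positive element has nonnegative weight multiplicities.
\item Positivity is preserved by projections to linkage classes and by tensor products with finite-dimensional weight modules.
\end{enumerate}
\end{lem}

\begin{proof}
Place $U\in\cK$ at $0$ and $M(\nu^j)$ at $w_j$, for $1\le j\le K$. Let $\xi=\chi+\kappa/u+\sum_j\nu^j/(u-w_j)$. We claim that, for large $K$ and general $\nu$,
\begin{equation}\label{test}
\text{the coefficient of $Z(\kappa)$ in $U$ equals }\mult(U\otimes M(\nu),\xi).
\end{equation}
Expand all factors in terms of the elements $Z(\cdot)$ and apply \eqref{Z}. In $[M(\nu^j)]$ only $Z(\nu^j)$ contributes. In $U$, the element $Z(\kappa)$ contributes $1$. The only other candidates are finitely many $Z(\kappa+\ga)$ with $\ga>0$. The fiber of $Y^\ga(\kappa+\ga,0)$ over $u^\ga$ has dimension less than $|\ga|$, so it is a proper closed subset of $\F^\ga$. By Lemma \ref{lem:local}(ii), $Z(\kappa+\ga)$ contributes nothing for general $\nu$. This proves \eqref{test}.

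Part (i) follows from \eqref{test} and (G3). For (ii), sum \eqref{Z} with $\ell=1$ over all $\xi$ of a given weight. The assertion about projections in (iii) follows from (i).

Finally, let $U$ be positive and $E$ finite-dimensional. Apply \eqref{test} to $U\otimes E$, and then move $E$ to a nearby point. Only finitely many irreducible constituents of $U$ matter in a given weight, and (S) applies to each. So the coefficient of $Z(\kappa)$ in $U\otimes E$ is a sum of multiplicities on $U\otimes E\otimes M(\nu)$, with all factors at distinct points. These are nonnegative by (i) and \eqref{Z}.
\end{proof}

\begin{prop}\label{prop:ZL}
If $\la$ is dominant, then $Z(\la)=[L(\la)]$.
\end{prop}

\begin{proof}
Write $[L(\la)]=\sum_\kappa e_{\la\kappa}Z(\kappa)$, with $e_{\la\kappa}\ge0$ and $e_{\la\la}=1$. If $e_{\la\kappa}>0$, then $Z(\kappa)$ has finitely many weights, by Lemma \ref{lem:pos}(ii). Suppose that such a $\kappa$ is not dominant. Then there is an even simple root $\al$ for which no $\kappa-j\al$ with $j\ge1$ is linked to $\kappa$. By Lemma \ref{lem:pos}(i), each $\kappa-j\al$ has the same multiplicity in $Z(\kappa)$ as in $M(\kappa)$, namely one. This is a contradiction.

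Hence $Z(\la)=\sum_\kappa e'_{\la\kappa}[L(\kappa)]$, where $e$ and $e'$ are mutually inverse unitriangular matrices indexed by dominant weights. Let $\Phi$ be the functor of Lemma \ref{lem:Brundan} for $\kappa$. Then $\Phi Z(\la)=e'_{\la\kappa}[\Phi L(\kappa)]$ is positive, so $e'_{\la\kappa}\ge0$. Two mutually inverse unitriangular matrices with nonnegative entries are both the identity.
\end{proof}

Let $V=\bigotimes L(\la^k)$ be finite-dimensional. Put $V_\nu=V\otimes M(\nu)$, with $K\ge|\be|$ further factors at fixed points $w_j$.

\begin{cor}\label{cor:generic}
For regular $\chi$ and general $\nu$, the Gaudin algebra has simple spectrum on $V_\nu$ in depth $\be$. The eigenvalues correspond to the points of $\wY$ over $\nu$, and these are nondegenerate solutions. The same holds with $L(\nu^j)$ in place of $M(\nu^j)$, and the $\nu^j$ may be chosen dominant.
\end{cor}

\begin{proof}
For $\be$-generic $\nu^j$, the classes $[M(\nu^j)]$, $[L(\nu^j)]$ and $Z(\nu^j)$ agree in depths $\le\be$. By (G3), the tuples giving eigenvalues avoid the $w_j$. Now apply \eqref{Z}, Proposition \ref{prop:ZL} and Lemma \ref{lem:local}(ii). Dominant weights are Zariski dense.
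\end{proof}

\subsection{Completeness}

We now assume (A) or (B). Let $T$ be the space of parameters $t=(\chi',\nu)$, where $\chi'$ is a variable twist. Its base point is $t_0=(\chi,0)$. From here on, $\wY$ includes $\chi'$ as a parameter.

In case (B), all composition factors of $V$ that are linked to $\mu$ equal $L(\mu)$. By (G3), $\cV$ is therefore the sum of the generalized eigenspaces in $V_\mu$ whose eigenvalues have leading part $R[\mu/u]$ at infinity.

\begin{lem}\label{lem:converge}
Let $t_s\to t_0$ be parameters with regular twists. Suppose that eigenvalues $R[\xi_{y^s}]$ on $V_\nu$ in depth $\be$, taken at $t_s$, converge to $R$. In case {\rm(B)}, assume that $R$ has leading part $R[\mu/u]$ at infinity. Then $y^s$ converges to the unique $y\in\A^\be$ with $R=R[\xi_y]$.
\end{lem}

\begin{proof}
Uniqueness, and all of case (A), follow from Lemma \ref{lem:inverse}. In case (B), take any subsequence along which the roots converge in $\mathbb P^1$. The finite limits define $y\in\A^{\be'}$ with $\be'\le\be$. Each coefficient of the eigenvalues lies in a fixed finite-dimensional space of rational functions, so $R=R[\xi_y]$. The weight $\mu+\be-\be'$ is then linked to $\mu$, and hence is $\le\mu$. Thus $\be'=\be$.
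\end{proof}

\begin{thm}\label{thm:complete}
In cases {\rm(A)} and {\rm(B)} there are finitely many solutions, and $y\mapsto R[\xi_y]$ is a bijection from the solutions to the eigenvalues on $\cV$ that preserves multiplicities.
\end{thm}

\begin{proof}
Case (A) follows from \eqref{Z} and Proposition \ref{prop:ZL}.

Consider case (B). By (S) and Lemma \ref{lem:converge}, each eigenvalue on $\cV$ is $R[\xi_y]$ for a unique $y\in\A^\be$. Fix any $y\in\A^\be$, and choose points $w_j$ avoided by $y$. We claim that
\begin{equation}\label{same}
V_0\to V\text{ is an isomorphism on the generalized eigenspaces of $R[\xi_y]$ in depth $\be$.}
\end{equation}
Here $V_0$ is $V_\nu$ for $\nu=0$. For a regular twist, every eigenvalue on the kernel comes from a tuple with a root at some $w_j$. By (S) and Lemma \ref{lem:converge}, $R[\xi_y]$ cannot occur on the kernel. This proves \eqref{same}, and the same argument applies in case (A).

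By Corollary \ref{cor:generic}, the irreducible variety $\wY$ dominates $T$, and its general point gives an eigenvalue on $V_\nu$. So all its points do. By \eqref{same}, every solution gives an eigenvalue on $\cV$, and there are finitely many solutions. Moreover, by (S), Lemma \ref{lem:converge} and Corollary \ref{cor:generic}, the multiplicity of $R[\xi_y]$ is the number of points of $\wY$ near $y$ over a general $t$ near $t_0$. These are the transversal intersections of $Y$ with a deformation of the section $f=[\chi]$. Their number is the multiplicity of $y$ if $y$ is a solution, and zero otherwise.
\end{proof}

\begin{prop}\label{prop:module}
Let $y$ be a solution, and let $\cV_y$ be its generalized eigenspace. Let $S$ be the analytic germ of $\wY$ at $(y,t_0)$. It is the product of the germ of $Y$ at $(y,[\chi])$ with a smooth germ. Let $\OO_T$ be the analytic local ring of $T$ at $t_0$, with maximal ideal $\mathfrak m_T$. There is an $\OO_S$-module $F$ with the following properties.
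\begin{enumerate}[\normalfont(i)]
\item $F$ is finite and free over $\OO_T$, and has rank one on each component of $S$.
\item $F/\mathfrak m_TF=\cV_y$, and the image of $\OO_S$ in $\End\cV_y$ is that of the Gaudin algebra.
\item $F\cong\Hom_{\OO_T}(F,\OO_T)$ as $\OO_S$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
The weight spaces of $V_\nu$ of depth $\be$ form a vector bundle on $T$. Let $F$ be the summand of its stalk at $t_0$ that belongs to the eigenvalue $R[\xi_y]$. Its fiber is $\cV_y$ by \eqref{same}. Let $B$ be the $\OO_T$-algebra generated by the Gaudin operators on $F$. Since the spectrum is simple at general $t$, the algebra $B$ is reduced and $F$ has generic rank one over it. So $B$ is the local ring of the reduced spectral variety.

The map $(y',t)\mapsto(R[\xi_{y'}],t)$ sends $S$ to this variety. By Lemma \ref{lem:inverse} its differential at $(y,t_0)$ is injective, so it is a closed embedding of germs. By Lemma \ref{lem:converge} and Corollary \ref{cor:generic}, its image contains the points over general $t$, and these are dense. Thus $B=\OO_S$, which proves (i) and (ii).

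By Lemma \ref{lem:sym}, $B$ acts by symmetric operators for the Shapovalov form on $F$. At $t_0$ this form is the restriction of the nondegenerate form of $V$ to the orthogonal summand $\cV_y$. Hence it is perfect, which proves (iii).
\end{proof}

\section{$Q$-systems and Kostant modules}\label{sec:Q}

In this section we describe the solutions by local conditions and prove that the Bethe variety is smooth for Kostant weights.

The substitution $\ep_i\mapsto-\ep_{N+1-i}$, $f\mapsto-f$, together with the reversal of the simple roots, identifies the Bethe varieties of $\gl(m|n)$ with those of $\gl(n|m)$. It interchanges $X$ and $X'$ up to a common shift, so it preserves Kostant weights. We therefore assume $m\ge n$ until Theorem \ref{thm:Kostant}.

\subsection{$Q$-systems}

A \emph{$Q$-system} consists of columns of functions $P=(P_a)_{a\le m}$ and $Q=(Q_b)_{b\le n}$, and a matrix $G$ with $G_{ab}'=P_aQ_b$. The group $GL_m\times GL_n$ acts by changes of bases. Let $G_b$ be the $b$-th column of $G$. Put $\tau_0=1$ and
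\[
\tau_j=\Wr(P_1,\dots,P_j)\quad(j\le m),\qquad
\tau_{m+b}=\det\big(G_1,\dots,G_b,P,P',\dots,P^{(m-b-1)}\big).
\]
We say that $(P,Q,G)$ is a $Q$-system \emph{of} $\xi$ if $\xi(E_{jj})=\ln'(\tau_{j-1}/\tau_j)$ for all $j$.

Put $\xi_i=(\xi,\ep_i)$. Then $R[\xi]=D_0D_1^{-1}$, where
\[
D_0=(\partial-\xi_1)\cdots(\partial-\xi_m),\qquad D_1=(\partial-\xi_N)\cdots(\partial-\xi_{m+1}).
\]
Iterated integration gives bases $P_a$ of $\ker D_0^*$ and $\psi_b$ of $\ker D_1$ that are adapted to these factorizations. They are unique up to triangular changes of bases. Let $\varphi_a$ be the basis of $\ker D_0$ with $\sum_a\varphi_a^{(k)}P_a=\delta_{k,m-1}$ for $k<m$. Define $Q$ and $G$ by
\begin{equation}\label{variation}
Q_b=D_0\psi_b,\qquad\psi_b^{(k)}=\sum_aG_{ab}\varphi_a^{(k)}\quad(0\le k<m).
\end{equation}
Variation of constants gives $G'_{ab}=P_aQ_b$. Multiplying the matrix that defines $\tau_{m+b}$ by the Wronski matrix of the $\varphi_a$ gives
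\begin{equation}\label{tau}
\tau_{m+b}=\pm\,\tau_m\Wr(\psi_1,\dots,\psi_b).
\end{equation}
So $(P,Q,G)$ is a $Q$-system of $\xi$. Every $Q$-system of $\xi$ arises in this way, with $\psi_b=\sum_aG_{ab}\varphi_a$.

\begin{lem}\label{lem:simple}
Let $\xi=-\al_i/(u-t)+\eta$, with $\eta$ holomorphic at $t$. The $Q$-systems of $\xi$ are holomorphic at $t$ if and only if $(\al_i,\eta(t))=0$.
\end{lem}

\begin{proof}
Take $t=0$. Let $i\ne m$. Only two adjacent factors of $D_0$ or of $D_1$ are singular, and their product is regular if $(\al_i,\eta(0))=0$. The $Q$-system is then holomorphic. Conversely, suppose that it is holomorphic. Since $\tau_m(0)\tau_N(0)\ne0$, the $\varphi_a$ and the $\psi_b$ are holomorphic with nonvanishing Wronskians. So $R[\xi]$ is regular, and \eqref{hp} gives $(\al_i,\eta(0))=0$.

Let $i=m$. Then $D_0=\widetilde D_0\,u^{-1}(\partial-\eta_m)u$ and $D_1=\widetilde D_1\,u^{-1}(\partial-\eta_{m+1})u$, where $\widetilde D_0$ and $\widetilde D_1$ are monic and regular. It follows that $P$, $u\psi_b$ and $(\partial-\xi_{m+1})\psi_b$ are holomorphic, and that $\psi_1$ has a simple pole. We have
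\[
Q_b=\widetilde D_0\big((\partial-\xi_{m+1})\psi_b-(\al_m,\eta)\psi_b\big).
\]
So $Q$, and with it $G$, is holomorphic exactly when $(\al_m,\eta(0))=0$.
\end{proof}

\subsection{A local model}

Fix a dominant $\la$ and put $d_j=-(\la_1+\dots+\la_j)$. Consider germs of $Q$-systems at $0$ such that $P\in u^{x_1}\OO^m$, $Q\in u^{-1-x_1'}\OO^n$ and $u^{x_1'-x_1}G$ is meromorphic. Such a germ is given by $P$, $Q$ and the constant term $C$ of $G$, subject to $\Res P_aQ_b=0$. If $x_1-x_1'\notin\Z$, then $C=0$ and the residue conditions are empty. An inequality between exponents means that their difference is real and has the stated sign.

Let $\cW^\circ(\la)$ be the set of these germs with $\ord\tau_j=d_j$ for all $j$. If $\xi-\la/u$ is holomorphic, dominance lets us start all iterated integrals at $0$. Then $\ord\varphi_a=m-1-x_a$ and $\ord\psi_b=m-1-x_b'$. Writing $Q$ and $G$ in \eqref{variation} as ratios of Wronskians, we get
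\begin{equation}\label{orders}
\begin{gathered}
\ord P_a=x_a,\qquad \ord Q_b\ge-1-x_b'\ \text{ with equality if and only if }x_b'\notin X,\\
\ord G_{ab}\ge x_a-x_b'\ \text{ with equality if }x_a=x_b'.
\end{gathered}
\end{equation}
Thus $\cW^\circ(\la)$ is the set of all $Q$-systems of such functions $\xi$.

This set is defined by algebraic conditions on $C$ and on the first $M$ coefficients of $P$ and $Q$, for some $M$. The remaining coefficients, which we call the \emph{tails}, are free. The truncated coefficients are polynomials in a jet of $\xi$ and in the triangular changes of bases. So they form an irreducible variety. Let $W(\la)$ be its closure in the locus $\ord\tau_N=d_N$. Let $\cW(\la)$ be the set of germs whose truncation lies in $W(\la)$.

\begin{prop}\label{prop:Q}
Let $\Delta$ be a closed disc about $0$. Let $y\in\A^\ga$ have its roots inside $\Delta$, and let $\eta$ be holomorphic on $\Delta$. Put $\xi=\la/u-\sum\al_i\ln'y_i+\eta$. Then $(y,[\eta]_y)\in Y^\ga(\la,0)$ if and only if the $Q$-systems of $\xi$ have no singularities in $\Delta\setminus\{0\}$ and lie in $\cW(\la)$.
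\end{prop}

\begin{proof}
Suppose that $(y,[\eta]_y)\in Y^\ga(\la,0)$. Approximate $(y,\eta)$ by pairs with simple nonzero roots that satisfy \eqref{BAE}. By Lemma \ref{lem:simple}, their $Q$-systems are nonsingular away from $0$, and they lie in $\cW^\circ(\la)$. When normalized at a point of $\partial\Delta$, they converge near $\partial\Delta$. Cauchy's formula shows that the limit has the required properties.

For the converse it suffices, by Lemma \ref{lem:simple} and Rouch\'e's theorem, to approximate the $Q$-system by elements of $\cW^\circ(\la)$ for which $\tau_1\cdots\tau_{N-1}$ has only simple zeros in $\Delta\setminus\{0\}$. First perturb it into $\cW^\circ(\la)$, with the $Q_b$ linearly independent. Then add $u^{x_1+M}g$ to $P$, where $g$ is a small column of polynomials, and keep $Q$ and $C$ fixed. The zeros in question stay in a compact annulus.

For $t$ in this annulus, the affine map
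\[
g\mapsto\big(P(t),P'(t),\dots,P^{(m)}(t),G(t)\big)
\]
is onto. Indeed, let $\widetilde Q$ be a nonzero combination of the $Q_b$. By polynomial approximation on the segment $[0,t]$, the functional $g_a\mapsto\int_0^tu^{x_1+M}g_a\widetilde Q\,du$ cannot vanish on all multiples of $(u-t)^{m+1}$. By compactness, polynomials $g$ of bounded degree suffice for all $t$.

On the target of this map, the functions $\tau_j(t)$ and $\tau_j'(t)$ with $1\le j<N$ are distinct minors of a generic matrix. So they are distinct irreducible polynomials. A multiple zero of $\tau_1\cdots\tau_{N-1}$ at $t$ is therefore a condition of codimension two on $g$. Hence almost every $g$ gives no multiple zero.
\end{proof}

Call two reduced analytic germs \emph{equivalent} if they become isomorphic after multiplication by smooth germs.

\begin{prop}\label{prop:equiv}
Let $(u^\ga,[\eta]_{u^\ga})\in Y^\ga(\la,0)$. The germ of $Y^\ga(\la,0)$ at this point is equivalent to the germ of $W(\la)$ at the truncation of any $Q$-system of $(\la-\ga)/u+\eta$.
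\end{prop}

\begin{proof}
Call the two germs $Y$ and $W$. A holomorphic deformation of the given $Q$-system within $\cW(\la)$, over a reduced germ $U$, has two descriptions.

First, it is a map $U\to W$ together with arbitrary deformations of the tails. Second, Weierstrass preparation of the $u^{-d_j}\tau_j$ gives a deformation of $(y,\eta)$. By Proposition \ref{prop:Q}, the only constraint on it is that $(y,[\eta]_y)$ map $U$ to $Y$. The $Q$-system is recovered from $(y,\eta)$ and from a pair of triangular matrices, which compares it with the system normalized at a point of $\partial\Delta$. By Cauchy's formula it depends holomorphically on these data. By Weierstrass division, the data amount to a map $U\to Y$ together with arbitrary deformations of the triangular matrices, of $(\eta,\ep_1)$, and of the quotients of the $(\eta,\al_i)$ by the $y_i$.

Both descriptions commute with pullback. In both, the arbitrary data extend from $U$ to any smooth germ $E\supset U$. Take $U=W$, with the identity map and constant tails. The second description gives a map $\phi:W\to Y$ and further data, which we extend to $E\supset W$. These define a deformation over $Y\times E$, and hence a map $\rho:Y\times E\to W$. Its composite with $\iota=(\phi,\mathrm{incl}):W\to Y\times E$ is the identity. So $W$ is a retract of $Y\times E$. In the same way, $Y$ is a retract of $W\times E'$ with $E'$ smooth.

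A germ with a vector field that does not vanish at the base point has a factor $\C$ (Rossi's theorem, see \cite[Chapter 2]{Fi}). After splitting off smooth factors, we may assume that neither $Y$ nor $W$ has such a field. The two retraction properties persist. For a coordinate field $v$ on $E$, the map $\iota^*v\rho^*$ is a derivation of $\OO_W$. So $d\rho$ kills the tangent space of $E$, and $d\phi$ is injective. Thus $W$ embeds in $Y$, and likewise $Y$ embeds in $W$. A surjective endomorphism of a Noetherian ring is bijective, so $W\cong Y$.
\end{proof}

\subsection{Smoothness for Kostant weights}

Let $\la$ be a Kostant weight and $r=|X\cap X'|$. If $r>0$, let $c$ be the least element of $X\cap X'$. Call an index $a$ or $b$ \emph{atypical} if its exponent lies in $X\cap X'$, and \emph{typical} otherwise. For typical indices put $\bar x_a=x_a$ and $\bar x_b'=x'_b$. For atypical indices put $\bar x_a=\bar x'_b=c-\frac12$.

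\begin{prop}\label{prop:smooth}
The variety $W(\la)$ is smooth. A $Q$-system lies in $\cW(\la)$ if and only if, after a change of bases,
\begin{equation}\label{K}
\ord P_a\ge\bar x_a,\quad\ord Q_b\ge-1-\bar x_b',\quad\ord G_{ab}\ge\bar x_a-\bar x_b',\quad\ord\tau_N=d_N .
\end{equation}
\end{prop}

\begin{proof}
Let $W_1$ be the variety of truncations satisfying \eqref{K}, and let $W_2=(GL_m\times GL_n)W_1$. Given the first two conditions, the third says that $C_{ab}=0$ whenever $\bar x_a>\bar x_b'$.

\emph{Step 1: the last condition.} We have $d_N=\sum\bar x_a-\sum\bar x_b'-\binom{m-n}2$. So the first three conditions imply $\ord\tau_N\ge d_N$. The coefficient of $u^{d_N}$ is the determinant formed by the coefficients of the entries at the stated bounds. Such a coefficient vanishes when the bound is off by a half-integer. Hence the determinant factors into two blocks.

One block is the $r\times r$ matrix $(C_{ab})$ with $a$ and $b$ atypical. In the other block we extract the coefficients of $u^{x_a}$ in the typical $P_a$ and of $u^{-1-x_b'}$ in the typical $Q_b$. What remains is a Cauchy--Vandermonde matrix, with entries $1/(x_a-x_b')$ and $x_a(x_a-1)\cdots(x_a-j+1)$, and it is invertible. So the last condition in \eqref{K} says that the typical $P_a$ and $Q_b$ have exactly the stated orders and that the atypical block of $C$ is invertible.

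\emph{Step 2: $W_2$ is smooth, irreducible, and closed in the locus $\ord\tau_N=d_N$.} The equation $\Res P_aQ_b=0$ is nontrivial only if $\bar x_a<\bar x_b'$, and then $a$ or $b$ is typical. Choose first the typical $P_a$, then all $Q_b$, then the atypical $P_a$, and finally $C$. At each stage the equations are linear of constant rank, because the typical functions have distinct exact orders. So $W_1$ is open in an iterated vector bundle.

The first three conditions in \eqref{K} are closed. They are invariant under the parabolic subgroup that preserves the filtrations given by the bounds. So $W_2$ is irreducible, and closed in the stated locus.

These filtrations can be recovered from the $Q$-system. If $r=0$, they are the filtrations by order. Let $r>0$. Let $\mathcal P$ be the space of combinations of the $P_a$ of order $\ge c$, and $\mathcal Q$ the space of combinations of the $Q_b$ of order $\ge-c$. The steps containing $\mathcal P$ or $\mathcal Q$ are defined by order. The next steps are the two kernels of the pairing $C$ on $\mathcal P\times\mathcal Q$, which has rank $r$. Inside these kernels the steps are again defined by order. Every step is thus the kernel of a linear map of constant rank. We obtain an equivariant morphism from $W_2$ to a flag variety, with fiber $W_1$. So $W_2$ is smooth.

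\emph{Step 3: $\cW^\circ(\la)$ maps into $W_2$.} Start with bases satisfying \eqref{orders}. For $r=0$ these satisfy \eqref{K}. Let $r>0$, let $b$ be atypical, and write $\ord Q_b=-1-x$, so that $x<x_b'$. The residue conditions show that $x\notin X$. If $x\in X'\setminus X$, subtract a multiple of the typical $Q_{b'}$ of the same order. This preserves \eqref{orders}. After finitely many steps, $Q_b=0$ or $x\notin X\cup X'$. The Kostant condition then gives $\ord Q_b\ge-c$.

Now let $a$ be typical with $x_a>c$. The entries $C_{a'b}$, for atypical $a'$ and $b$ with exponents greater than $x_a$, form an invertible triangular matrix. By subtracting a combination of these $P_{a'}$ from $P_a$, we arrange that $C_{ab}=0$ for all atypical $b$. All conditions in \eqref{K} now hold.

\emph{Step 4: the image of $\cW^\circ(\la)$ is open in $W_2$.} On $W_2$, the nonzero combinations of the $P_a$ have $m$ distinct orders. These include $X\setminus X'$. They avoid $X'\setminus X$, by the residue conditions. The other $r$ orders are $\ge c$. By the Kostant condition, the smallest possible values for these are the elements of $X\cap X'$. Hence $\ord\tau_j\ge d_j$ for $j\le m$. Moreover, on the open subset $\ord\tau_m=d_m$ the set of orders is $X$. It remains to prove that $\ord\tau_j\ge d_j$ for $j>m$ on this subset.

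There we may assume both \eqref{K} and $\ord P_a=x_a$ for all $a$. Then $\ord\varphi_a=m-1-x_a$, and $\ord(G_{ab}-C_{ab})\ge x_a-\bar x_b'$. For typical $a$ we have $C_{ab}=0$ unless $x_a<\bar x_b'$. Therefore
\[
\psi_b=\sum_{a\text{ atypical}}C_{ab}\varphi_a+O\big(u^{m-1-\bar x_b'}\big).
\]
By Step 1, we can recombine the atypical $\psi_b$ so that $\psi_b=\varphi_a+O(u^{m-c})$, where $x_a=x_b'$. For typical $b$ with $x_b'<c$ the displayed sum is zero. For typical $b$ with $x_b'>c$ we cancel it by subtracting atypical $\psi_{b'}$. We get a basis with $\ord\psi_b\ge m-1-x_b'$ for all $b$. So the Wronskian of any $j$ elements of its span has order at least
\[
\sum_{b\le j}(m-1-x_b')-\binom j2=d_{m+j}-d_m .
\]
Now \eqref{tau} gives the required bound.

By Steps 2--4, $W_2=W(\la)$.
\end{proof}

\begin{cor}\label{cor:Q}
Let the $\la^k$ be dominant. A tuple $y$ is a solution if and only if a $Q$-system of $\xi_y$ has no singularities in $\C\setminus\{z_1,\dots,z_\ell\}$ and lies in $\cW(\la^k)$ at each $z_k$. For a Kostant weight $\la^k$, the condition at $z_k$ is that \eqref{K} hold in suitable bases.
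\end{cor}

\begin{proof}
Combine Lemma \ref{lem:local}(i) with Propositions \ref{prop:Q} and \ref{prop:smooth}.
\end{proof}

\begin{thm}\label{thm:Kostant}
Let $m,n\ge1$, and let all $\la^k$ be Kostant weights. In cases {\rm(A)} and {\rm(B)}, the image of the Gaudin algebra in $\End\cV$ is the coordinate ring of the fiber of $Y\to\F^\be$ over $[\chi]$. This ring is a local complete intersection, and $\cV$ is its regular representation. In particular, $\cV$ is perfectly integrable. For regular $\chi$, so is $V$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:local}(i) and Propositions \ref{prop:equiv} and \ref{prop:smooth}, $Y$ is smooth. So the ring $\OO_S$ in Proposition \ref{prop:module} is regular. The module $F$ has maximal depth, since it is free over $\OO_T$. By the Auslander--Buchsbaum formula it is free over $\OO_S$, and its rank is one. Therefore $\cV_y\cong\OO_S/\mathfrak m_T\OO_S$, which is the local ring of the fiber at $y$. This ring is an Artinian complete intersection, and hence Frobenius. Now sum over $y$. For regular $\chi$, different weight spaces have disjoint spectra, so we may also sum over $\mu$.
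\end{proof}

\section{Joint eigenspaces of large dimension}\label{sec:large}

In this section we compute $W(\la)$ for a family of doubly atypical weights of $\gl(2|2)$ and deduce Theorem \ref{main3}.

\subsection{A singular local model}

Let $q\ge3$. Consider the cone of pairs of $2\times q$ matrices
\[
\cC_q=\big\{(p\zeta^{T},p\zeta'^{\,T})\ \big|\ p\in\C^2,\ \zeta,\zeta'\in\C^q,\ \zeta^T\zeta'=0\big\}.
\]

\begin{lem}\label{lem:cone}
Let $m=n=2$ and $\la=(0,1-q\,|\,q-1,0)$. Then $W(\la)$ is the product of $\cC_q$, $GL_2$ and an affine space. Every holomorphic $Q$-system with $P\in u^q\OO^2$ and $\det G(0)\ne0$ lies in $\cW(\la)$, over the vertex of $\cC_q$.
\end{lem}

\begin{proof}
Here $(x_1,x_2)=(0,q)$, $(x_1',x_2')=(q,0)$ and $(d_1,\dots,d_4)=(0,q-1,0,0)$. By \eqref{orders}, each element of $\cW^\circ(\la)$ satisfies, in suitable bases,
\begin{equation}\label{ex}
P_1,Q_2\in\OO,\qquad P_2\in u^q\OO,\qquad Q_1\in u^{-q}\OO,\qquad C_{22}=0 .
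\end{equation}
Conversely, \eqref{ex} implies that $\ord G_{11}\ge1-q$, that $\ord G_{22}\ge q+1$, and that $G_{12},G_{21}\in\OO$. Hence $\ord\tau_j\ge d_j$ in all bases, and $\tau_4(0)=\det C$.

The only residue condition under \eqref{ex} is the irreducible quadric $\Res P_1Q_1=0$. Also, \eqref{ex} is invariant under a Borel subgroup. So the systems that satisfy \eqref{ex} in some bases form a closed irreducible set, in which $\cW^\circ(\la)$ is open. Its part with $\det C\ne0$ is therefore $\cW(\la)$.

Let $A$ be the matrix of the coefficients of $1,\dots,u^{q-1}$ in $P$. Let $B$ be the matrix of the coefficients of $u^{-1},\dots,u^{-q}$ in $Q$. The conditions say that $AB^T=0$, and that $l^TA=0$, $l'^{\,T}B=0$ and $l^TCl'=0$ for some nonzero $l,l'\in\C^2$. Let $J$ be a nonzero skew-symmetric $2\times2$ matrix. The last three conditions say that the columns of $A$ are proportional to $Jl$, and those of $B$ to $C^Tl$. Altogether they are equivalent to $(A,J(C^T)^{-1}B)\in\cC_q$.
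\end{proof}

\begin{lem}\label{lem:root}
Suppose that the germ of $Y$ at a solution $y$ is equivalent to the germ of $\cC_q$ at its vertex. Then the joint eigenspace of $R[\xi_y]$ in $\cV$ has dimension $q-1$.
\end{lem}

\begin{proof}
Grade $\mathcal R=\C[p,\zeta,\zeta']/(\zeta^T\zeta')$ by $\deg p=1$ and $\deg\zeta=\deg\zeta'=-1$. The coordinate ring of $\cC_q$ is $\mathcal R_0$, and $\dim\cC_q=2q$. Since $\mathcal R$ has rational singularities, so does $\mathcal R_0$ \cite{Bo}. In particular $\mathcal R_0$ is normal and Cohen--Macaulay.

The punctured cone is the quotient, by a free action of $\C^*$, of the product of $\C^2\setminus\{0\}$ with the punctured quadric $\zeta^T\zeta'=0$. The punctured quadric is homotopy equivalent to the Stiefel manifold of $2$-frames in $\mathbb R^{2q}$. So the product is $2$-connected.

Let $U$ be the intersection of the punctured cone with a small ball, and let $\OO_U(j)$ be the line bundle given by $\mathcal R_j$. Then $H^2(U,\Z)\cong\Z$, generated by the class of $\OO_U(1)$. The depth of $\mathcal R_0$ is at least $3$, so $H^1(U,\OO_U)=0$. Line bundles on $U$ are therefore determined by their Chern classes. The residue volume form of $\mathcal R$ has degree $2-2q+2$, so $\omega_U=\OO_U(2q-4)$.

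Let $F$ and $S$ be as in Proposition \ref{prop:module}. Then $F$ is maximal Cohen--Macaulay of rank one. By (iii) and duality for the finite map $S\to T$, we have $F\cong\Hom(F,\omega_S)$. Pull $F$ back to $S\times\C^a\cong\cC_q\times\C^b$, and restrict it to $\cC_q\times\{0\}$. This preserves the Cohen--Macaulay property and the number of generators. On $U$ we obtain a line bundle whose square is $\omega_U$, so it is $\OO_U(q-2)$. A maximal Cohen--Macaulay module is determined by its restriction to $U$. Hence the restricted module is the germ of $\mathcal R_{q-2}$.

This module is minimally generated by the $q-1$ monomials of degree $q-2$ in $p$. So $\cV_y$ needs exactly $q-1$ generators over the Gaudin algebra. By Lemma \ref{lem:sym}, the space of generators is dual to the joint eigenspace.
\end{proof}

\subsection{Examples}

\begin{thm}\label{thm:large}
Let $m,n\ge2$ and $q\ge3$. In each of the cases {\rm(A)} and {\rm(B)} there are data for which $\cV$ has a joint eigenspace of dimension $q-1$. For $m=n=2$ one can take
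\[
V=L(0,1-q\,|\,q-1,0)\otimes\big((\C^{2|2})^*\big)^{\otimes d},
\]
with $d=2q$ in case {\rm(A)}, and with $d=2q+4$ and $\mu=(-q,-q\,|\,{-2},-2)$ in case {\rm(B)}.
\end{thm}

\begin{proof}
Let $m=n=2$. In each case we give an entire $Q$-system with $P\in u^q\OO^2$ such that $\tau_4=\det G$ has exactly $d$ zeros, all simple and nonzero.

In case (B), take
\[
P_a=u^{q+a-1},\qquad Q_b=u^{b-1},\qquad G_{ab}=c_a\delta_{ab}+\frac{u^{q+a+b-1}}{q+a+b-1},\qquad c_2\ne0 .
\]
As $c_1$ varies, $\tau_4$ moves in a pencil without base points in $\C$, because $G_{22}$ and $G_{12}G_{21}$ have no common root. So for general $c_1$ its roots are simple and nonzero. The degrees of $\tau_1,\dots,\tau_4$ are $q$, $2q$, $2q+2$ and $2q+4$. This gives $\chi=0$ and the stated $\mu$. The exponents of $\mu$ are $(q,q+1)$ and $(-1,-2)$, so $\mu$ is typical dominant.

In case (A), put $k_{ab}=\chi_{2+b}-\chi_a$ and $\mathsf e(u)=\sum_{j\le q}u^j/j!$. Take
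\[
P_a=u^qe^{-\chi_au},\qquad Q_b=e^{\chi_{2+b}u},\qquad G_{ab}=(-1)^qq!\,k_{ab}^{-q-1}e^{k_{ab}u}\,\mathsf e(-k_{ab}u).
\]
The only relation among the $k_{ab}$ is $k_{11}+k_{22}=k_{12}+k_{21}$. Fix general $k_{11}$ and $k_{22}$, and let $k_{12}\to\infty$. Then $\chi$ becomes regular. The polynomial factor of $\tau_4$ tends to a nonzero multiple of $\mathsf e(-k_{11}u)\,\mathsf e(-k_{22}u)$, which has $2q$ simple nonzero roots. So any sufficiently large $k_{12}$ will do. The functions $\tau_1,\tau_2,\tau_3$ are nonzero because $\chi_1\ne\chi_2$.

In both cases, place $L(0,1-q\,|\,q-1,0)$ at $0$, and place $(\C^{2|2})^*=L(-\ep_4)$ at each zero $w$ of $\tau_4$. The $Q$-system then belongs to a function of the form $\xi_y$. The weight $-\ep_4$ is a Kostant weight, with $\bar x=(0,\frac12)$, $\bar x'=(\frac12,-1)$ and $d_4=1$. So \eqref{K} holds at $w$ in bases for which $P_2(w)=0$ and the second column of $G(w)$ vanishes. By Lemma \ref{lem:cone} and Corollary \ref{cor:Q}, $y$ is a solution.

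By Lemma \ref{lem:local}(i), the germ of $Y$ at $y$ is a product of local factors. By Propositions \ref{prop:equiv} and \ref{prop:smooth} and Lemma \ref{lem:cone}, the factor at $0$ is equivalent to $\cC_q$ at its vertex, and the other factors are smooth. Now apply Lemma \ref{lem:root}.

For arbitrary $m,n\ge2$, put these data in the coordinates $m-1,\dots,m+2$, and keep $\be$ supported on $\al_{m-1},\al_m,\al_{m+1}$. Extend the two highest weights to
\[
(M_1,\dots,M_1,0,1-q\,|\,q-1,0,-M_2,\dots,-M_2)\quad\text{and}\quad(0,\dots,0\,|\,0,-1,\dots,-1),
\]
with integers $M_2\gg M_1\gg0$. In case (A), extend $\chi$ to a regular twist. In case (B), the weight $\mu$ remains typical dominant. The Bethe variety is unchanged, so Lemma \ref{lem:root} applies again.
\end{proof}

\begin{thebibliography}{HMVY}

\bibitem[BFL]{BFL} P. Bressler, M. Finkelberg and V. Lunts, \emph{Vanishing cycles on Grassmannians}, Duke Math. J. 61 (1990), 763--777.

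\bibitem[Bo]{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem[Br]{Br} J. Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\gl(m|n)$}, J. Amer. Math. Soc. 16 (2003), 185--231.

\bibitem[BS]{BS} J. Brundan and C. Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. 14 (2012), 373--419.

\bibitem[CCL1]{CCL1} B. Cao, W. K. Cheong and N. Lam, \emph{Quadratic and cubic Gaudin Hamiltonians and super Knizhnik--Zamolodchikov equations for general linear Lie superalgebras}, arXiv:2310.17484.

\bibitem[CCL2]{CCL2} B. Cao, W. K. Cheong and N. Lam, \emph{The Gaudin model and the super Bethe ansatz for unitarizable modules over the general linear Lie (super)algebra}, arXiv:2609.14176.

\bibitem[ChL]{ChL} W. K. Cheong and N. Lam, \emph{The Gaudin model for the general linear Lie superalgebra and the completeness of the Bethe ansatz}, arXiv:2501.00401.

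\bibitem[CLV]{CLV} D. Chernyak, S. Leurent and D. Volin, \emph{Completeness of Wronskian Bethe equations for rational $\gl(m|n)$ spin chains}, arXiv:2004.02865.

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[Di]{Di} F. Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. 128 (1997), 379--391.

\bibitem[FFRe]{FFRe} B. Feigin, E. Frenkel and N. Reshetikhin, \emph{Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. 166 (1994), 27--62.

\bibitem[FFRy]{FFRy} B. Feigin, E. Frenkel and L. Rybnikov, \emph{Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. 155 (2010), 337--363.

\bibitem[Fi]{Fi} G. Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math. 538, Springer, 1976.

\bibitem[FRU]{FRU} B. Feigin, L. Rybnikov and F. Uvarov, \emph{Gaudin model and Deligne's category}, arXiv:2304.04501.

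\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[G]{G} M. Gaudin, \emph{Diagonalisation d'une classe d'hamiltoniens de spin}, J. Physique 37 (1976), 1087--1098.

\bibitem[HM]{HM} C. Huang and E. Mukhin, \emph{The duality of $\gl_{m|n}$ and $\gl_k$ Gaudin models}, arXiv:1904.02753.

\bibitem[HMVY]{HMVY} C. Huang, E. Mukhin, B. Vicedo and C. Young, \emph{The solutions of $\gl_{M|N}$ Bethe ansatz equation and rational pseudodifferential operators}, arXiv:1809.01279.

\bibitem[L1]{L1} K. Lu, \emph{Perfect integrability and Gaudin models}, SIGMA 16 (2020), 132.

\bibitem[L2]{L2} K. Lu, \emph{Completeness of Bethe ansatz for Gaudin models associated with $\gl(1|1)$}, arXiv:2202.08162.

\bibitem[L3]{L3} K. Lu, \emph{On Bethe eigenvectors and higher transfer matrices for supersymmetric spin chains}, arXiv:2209.14416.

\bibitem[Ma]{Ma} J. Manning, \emph{Patching and multiplicity $2^k$ for Shimura curves}, arXiv:1902.06878.

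\bibitem[MR]{MR} A. Molev and E. Ragoucy, \emph{The MacMahon Master Theorem for right quantum superalgebras and higher Sugawara operators for $\widehat{\gl}_{m|n}$}, Mosc. Math. J. 14 (2014), 83--119.

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. 22 (2009), 909--940.

\bibitem[MV]{MV} E. Mukhin and A. Varchenko, \emph{Multiple orthogonal polynomials and a counterexample to Gaudin Bethe ansatz conjecture}, arXiv:math/0501144.

\bibitem[MVY]{MVY} E. Mukhin, B. Vicedo and C. Young, \emph{Gaudin models for $\gl(m|n)$}, arXiv:1404.3526.

\bibitem[Ry]{Ry} L. Rybnikov, \emph{A proof of the Gaudin Bethe ansatz conjecture}, arXiv:1608.04625.

\end{thebibliography}

\end{document}
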